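\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conven}[thm]{Convention}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EP}{\mathrm{EP}_2}
\newcommand{\WEP}{\widetilde{\mathrm{EP}}_2}
\newcommand{\TT}{\widetilde{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{The simultaneous twisted conjugacy problem for Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burillo, Matucci and Ventura solved the twisted conjugacy problem for Thompson's group $F$, and asked whether finitely many twisted conjugacy equations can be solved simultaneously. We show that they can, even when each equation is twisted by its own automorphism. The result holds in every group commensurable with $F$, and for all injective endomorphisms with image of finite index. We also solve the conjugacy problem and the simultaneous conjugacy problem in $\Aut(F)$.
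\end{abstract}

\maketitle

\section{Introduction}

The conjugacy problem, the second of Dehn's decision problems, was solved for Thompson's group $F$ by Guba and Sapir \cite{GS}, and again by Belk and Matucci \cite{BM}. Two stronger problems have also been solved. Kassabov and Matucci \cite{KM} treated simultaneous conjugacy, in which one element has to conjugate a given tuple to another. Burillo, Matucci and Ventura treated twisted conjugacy, which by work of Bogopolski, Martino and Ventura \cite{BoMV} is a key to the conjugacy problem in extensions.

\begin{thm}[Burillo--Matucci--Ventura, \cite{BMV}]\label{thm:old}
There is an algorithm which, given $\varphi\in\Aut(F)$ and $y,z\in F$, decides whether $z=g^{-1}y\varphi(g)$ for some $g\in F$.
\end{thm}

In the last section of \cite{BMV} they ask for the common generalization: given $\varphi$ and two $k$-tuples, can one decide whether a single $g$ satisfies $z_i=g^{-1}y_i\varphi(g)$ for all $i$? We say that a group has solvable \emph{simultaneous twisted conjugacy problem} (STCP) if this is decidable even when $\varphi$ depends on $i$. Our main result answers the question, and also enlarges the class of groups and the class of twists.

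\begin{thm}\label{thm:main}
Let $G$ be Thompson's group $F$, or any group abstractly commensurable with $F$. There is an algorithm which, given $k\geqslant1$, elements $y_i,z_i\in G$ and injective endomorphisms $\varphi_i,\psi_i$ of $G$ with images of finite index, decides whether there is $g\in G$ such that
\[
z_i=\psi_i(g)^{-1}\,y_i\,\varphi_i(g)\qquad(i=1,\dots,k).
\]
In particular, $G$ has solvable STCP.
\end{thm}

Endomorphisms are given by the images of generators. Neither the passage to several equations nor the passage to commensurable groups is formal. In general, solvability of the conjugacy problem does not imply that of its simultaneous version \cite{BH}, and it is not a commensurability invariant \cite{CM}.

A twisted conjugacy equation asks whether two automorphisms are conjugate by an inner one. We can also let the conjugator be an arbitrary automorphism. Write $\Aut_+(F)$ for the group of orientation preserving automorphisms.

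\begin{thm}\label{thm:aut}
The groups $\Aut(F)$ and $\Aut_+(F)$ have solvable simultaneous conjugacy problem.
\end{thm}

For a single pair of inner automorphisms this is the orbit decidability statement which \cite{BMV} obtains conditionally on a conjecture about Thompson's group $T$. As a byproduct, Theorem~\ref{thm:aut} implies that conjecture and answers the question of \cite{BMV} on twisted conjugacy in $T$.

\begin{cor}\label{cor:T}
Thompson's group $T$ has solvable STCP.
\end{cor}

We work with piecewise-linear maps throughout; see \cite{CFP} for background. We use the linearity boxes of \cite{KM}. From \cite{BMV} we take the reformulation on the real line, the periodicity boxes, and the ideas of cutting a period out of a conjugator and of completing a conjugator by reflection. The versions we need are proved below, and Theorem~\ref{thm:old} is not used.

The main additional tool is Theorem~\ref{thm:systems}. It solves the conjugacy problem for finite families of \emph{partial} maps of compact intervals, and describes the slopes of all conjugators by a formula of Presburger arithmetic. Partial maps let us express periodicity at infinity on a compact interval. The formula lets us treat the unknown displacement of a conjugator as one more integer variable.

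Section~\ref{sec:setup} restates the problem and collects the basic lemmas. Section~\ref{sec:compact} deals with partial maps. In Section~\ref{sec:line} we return to the real line and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:aut} and Corollary~\ref{cor:T} are deduced in Section~\ref{sec:aut}, and Section~\ref{sec:questions} records what we leave open.

\section{Twisted conjugacy and piecewise-linear maps}\label{sec:setup}

\subsection{Thompson's group and its commensurations}

Maps are composed from right to left, and $\lambda(t)=t+1$. A \emph{dyadic map} is a homeomorphism between closed intervals with rational or infinite endpoints which is piecewise of the form $t\mapsto\pm2^nt+b$, with $n\in\Z$ and $b\in\Z[\frac12]$, and whose breakpoints are dyadic and form a locally finite set. We call $n$ the \emph{exponent} of the piece. We will constantly use the following gluing rule. Two increasing dyadic maps on adjacent intervals, which agree at the common endpoint, form a dyadic map if and only if that point is dyadic or their exponents there are equal.

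A dyadic homeomorphism $f$ of $\R$ is \emph{periodically affine} if $f\lambda^p=\lambda^qf$ for some nonzero integers $p,q$. Its \emph{ratio} is $|q/p|$. Two such maps which agree on a half-line are equal. Let $\TT$ be the group of dyadic homeomorphisms commuting with $\lambda$, so that $T=\TT/\langle\lambda\rangle$.

Let $\Com(F)$ be the group of dyadic homeomorphisms $f$ of $\R$ which agree near $-\infty$ and near $+\infty$ with periodically affine maps. These are denoted $f^-$ and $f^+$ and called the \emph{germs} of $f$. There are subgroups
\[
F\leqslant\EP\leqslant\WEP\leqslant\Com(F),
\]
defined by requiring that both germs lie in $\langle\lambda\rangle$, lie in $\TT$, or normalize $\langle\lambda\rangle$, respectively. The first is Thompson's group. Let $F[p,q]$ consist of the $f\in F$ with $f^-\in\langle\lambda^p\rangle$ and $f^+\in\langle\lambda^q\rangle$. Then $F[p,q]=\theta F\theta^{-1}$ for any increasing $\theta\in\Com(F)$ with $\theta^-\lambda=\lambda^p\theta^-$ and $\theta^+\lambda=\lambda^q\theta^+$. Such a $\theta$ exists because any two compact intervals with dyadic endpoints are related by a dyadic map.

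\begin{thm}[Brin \cite{Br}; Burillo--Cleary--R\"over \cite{BCR}]\label{thm:spatial}
Conjugation identifies $\WEP$ with $\Aut(F)$ and $\EP$ with $\Aut_+(F)$. Every finite index subgroup of $F$ contains some $F[p,p]$, and every isomorphism between finite index subgroups of $F$ is conjugation by an element of $\Com(F)$.
\end{thm}

Elements of $\Com(F)$ are described by finite data, and we can multiply, invert and compare them. So the element in Theorem~\ref{thm:spatial} can be found by enumeration from the images of generators.

A \emph{Presburger set} is a subset of $\Z^d$ definable in $(\Z,+,<)$, and to \emph{compute} it means to produce a defining formula. Since Presburger arithmetic is decidable, we can intersect and project such sets, and decide whether they have no element, one element, or more.

By a theorem of Ghys and Sergiescu \cite{GhS}, every element of $T$ has a periodic point. Thus for $h\in\TT$ we can find $d\geqslant1$ and $e\in\Z$ such that $\lambda^{-e}h^d$ has a fixed point. Note that an element of $\TT$ with a fixed point moves every point by less than $1$.

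\begin{lem}\label{lem:power}
For $c,h\in\TT$, the set $\{n\mid ch^n\in\langle\lambda\rangle\}$ is a computable Presburger set.
\end{lem}

\begin{proof}
Treating each residue of $n$ modulo $d$ separately, we may assume that $h$ has a fixed point. The case $h=\mathrm{id}$ is clear. Otherwise, let $x$ be a rational point moved by $h$. Then $h^n(x)$ must be one of the finitely many points of $c^{-1}(x+\Z)$ within distance $1$ of $x$. The orbit of $x$ is strictly monotone and converges in both directions to computable fixed points, so we can list the possible $n$ and test them.
\end{proof}

\subsection{Restatement of the STCP}

Let $z=(z_1,\dots,z_k)$ and $y=(y_1,\dots,y_k)$ be tuples of dyadic homeomorphisms of two intervals. A \emph{conjugator} is an increasing dyadic map $g$ between these intervals with $gz_i=y_ig$ for all $i$. We will deduce all our results from the following one.

\begin{thm}\label{thm:line}
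It is decidable
\begin{enumerate}
\item[(a)] whether two tuples in $\Com(F)$ have a conjugator in $F$;
\item[(b)] whether two tuples in $\WEP$ have a conjugator in $\EP$.
\end{enumerate}
\end{thm}

\begin{conven}
Our procedures compute data which a conjugator would have to satisfy. Whenever these data are visibly inconsistent, for instance when a point defined in terms of $z$ has no counterpart for $y$, the case at hand is discarded. A conjugator which is known to exist is found by enumeration.
\end{conven}

We may assume that $z_i$ and $y_i$ have the same orientation. Replacing pairs $(z_i,y_i)$ by $(z_iz_1,y_iy_1)$, we may also assume that either all entries are increasing, or $z_1$ is the only decreasing one. In the first case put $z^\circ=z$. In the second, let $z^\circ$ consist of $z_1^2$ and of all $z_i$ and $z_1z_iz_1^{-1}$ with $i>1$. It generates the increasing elements of $\langle z\rangle$.

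For a word $u$ we write $u_z$ and $u_y$ for its values on the two tuples. For an increasing tuple, $\Fix(z)$ is the set of common fixed points, and the components of its complement are the \emph{orbitals}. The set $\partial\Fix(z)$ is locally finite and rational, and a boundary point which is not isolated in $\Fix(z)$ is dyadic. The orbit of a point of an orbital approaches both ends of that orbital. We say that $g$ \emph{respects} a pair of rationals $(x,x')$ if $g(x)=x'$.

\begin{defin}
A \emph{prepared problem} asks for a conjugator $g\in\EP$ between two tuples in $\Com(F)$, subject to \emph{end conditions} $g^-\in E_-$ and $g^+\in E_+$. Each of the two ends is of one of the following kinds.
\begin{itemize}
\item \emph{Periodic:} the germs of all $z_i,y_i$ at this end normalize $\langle\lambda\rangle$, and the set $E_\pm$ is $\TT$ or $\langle\lambda\rangle$.
\item \emph{Expanding:} some entry of $z^\circ$ has ratio different from $1$ at this end, and $E_\pm$ consists of one integer translation.
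\end{itemize}
If both ends are periodic we require $E_-=E_+$. If $z_1$ is decreasing we require $E_-=(y_1^-)^{-1}E_+z_1^-$.
\end{defin}

\begin{lem}\label{lem:prepare}
Each instance of Theorem~\ref{thm:line} reduces to finitely many prepared problems.
\end{lem}

\begin{proof}
In case (b) take $E_\pm=\TT$. In case (a), corresponding entries must have equal ratios. If an entry $u$ of $z^\circ$ has ratio different from $1$ at $+\infty$, then $g^+=\lambda^m$ forces $u_y^+(0)=u_z^+(-m)+m$. This leaves a computable finite set of values of $m$. The same holds at $-\infty$, and if $z_1$ is decreasing this occurs at both ends or at neither.

At the remaining ends choose $p_\pm\geqslant 1$ such that the germs of the increasing entries commute with $\lambda^{p_\pm}$, and the germs of a decreasing entry conjugate $\lambda^{p_\pm}$ to $\lambda^{-p_\mp}$. The latter is possible because $z_1^2$ has ratio $1$. Put $p_\pm=1$ at the other ends, and write $F[p_-,p_+]=\theta F\theta^{-1}$. A conjugator in the coset $f\theta F\theta^{-1}$ amounts to a conjugator in $F$ between $\theta^{-1}z\theta$ and $\theta^{-1}f^{-1}yf\theta$, and for these tuples the remaining ends are periodic.

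Finally, if $z_1$ is decreasing then $g^-=(y_1^-)^{-1}g^+z_1^-$. The sets $E_-$ and $(y_1^-)^{-1}E_+z_1^-$ are equal or disjoint, and in the second case there is no solution.
\end{proof}

\subsection{Linearity and periodicity boxes}

In this subsection all tuples are increasing. Each statement has a mirror image, which we also use.

\begin{lem}\label{lem:unique}
Let $J$ be an open $z$-invariant interval containing no dyadic point of $\Fix(z)$, and let $c$ be an increasing dyadic homeomorphism of $\overline J$ commuting with $z$. Suppose that $c$ is the identity near an end of $J$, or that $c$ fixes a point of an orbital in $J$ which has a finite endpoint. Then $c$ is the identity.
\end{lem}

\begin{proof}
In the second case $c$ fixes an orbit accumulating at the finite endpoint $p$, so it is the identity on one side of $p$. If $p\in J$, then $p$ is not dyadic and $c$ is the identity on both sides. In either case, take the maximal interval at the end in question on which $c$ is the identity. It is $z$-invariant, so an endpoint of it in $J$ would be a breakpoint of $c$ lying in $\Fix(z)$. There is no such point.
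\end{proof}

\begin{lem}[Linearity box, cf.\ \cite{KM}]\label{lem:linear}
Let $f$ be an increasing affine contraction of a compact interval $K$ into itself, with fixed point $p$. Let $g,h$ be dyadic maps with $gf=hg$ on $K$, and suppose that $g$ agrees with an affine map $\hat g$ on a neighborhood of $p$ in $K$. Let $V$ be an interval on which $h$ is affine and which contains a neighborhood of $g(p)$ in $g(K)$. If $t\in K$ and one of $g(t),\hat g(t)$ lies in $V$, then $g(t)=\hat g(t)$.
\end{lem}

\begin{proof}
On $V$ the map $h$ is an affine contraction $\hat h$ towards $g(p)$. For large $n$ we have $h^ng(t)=\hat gf^n(t)=\hat h^n\hat g(t)$. By hypothesis, $h$ and $\hat h$ may be interchanged on one of the two sides, and both maps are injective.
\end{proof}

For tuples in $\Com(F)$, fix $R>0$ such that all entries and their inverses agree with their germs outside $[-R,R]$.

\begin{lem}[Periodicity box, cf.\ \cite{BMV}]\label{lem:box}
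Let $J$ be as in Lemma~\ref{lem:unique} and unbounded above. Let $g$ be a conjugator on $\overline J$ with germ $g^+\in\TT$. If $t\in J$, $t>R$, and one of $g(t),g^+(t)$ exceeds $R$, then $g=g^+$ on $[t,\infty)$.
\end{lem}

\begin{proof}
Let $[\xi,\infty)$ be the maximal half-line on which $g=g^+$, and suppose that $\xi>t$. Then $g(\xi)>R$. The point $\xi$ is a breakpoint of $g$ or $g^+$, hence dyadic, so $u_z(\xi)>\xi$ for some entry or inverse entry $u$. Near $\xi$ we get
\[
u_yg=gu_z=g^+u_z^+=u_y^+g^+=u_yg^+,
\]
which contradicts the choice of $\xi$.
\end{proof}

\begin{lem}\label{lem:anchor}
Let $O$ be an orbital of $z$ with a finite endpoint $p$, and let $O'$ be an orbital of $y$. We can compute a word $h$ such that $h_z$ commutes with $z$ on $O$, and finitely many pairs in $O\times O'$, with the following property. For every conjugator $g\colon\overline O\to\overline{O'}$, some $gh_z^n$ respects one of the pairs.
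\end{lem}

\begin{proof}
The exponent at $p$ is a nonzero homomorphism $\langle z\rangle\to\Z$. Choose a word $h$ whose exponent $-d<0$ generates the image, and integers $n_i$ such that $z_ih_z^{-n_i}$ is the identity near $p$ in $O$.

Suppose that one of these elements is nontrivial on $O$. The maximal interval at $p$ on which it is the identity ends at a point of $O$, and $g$ sends this point to its counterpart for $y$. We return this pair and the empty word.

Otherwise $z_i=h_z^{n_i}$ on $O$ for all $i$. Some $gh_z^n$ has exponent in $\{0,\dots,d-1\}$ at $p$, and for each of these exponents Lemma~\ref{lem:linear} supplies a pair.
\end{proof}

\subsection{Orientation reversing maps}

Let $z$ be a tuple on a compact interval or on $\R$. Suppose that $z_1$ is decreasing, with fixed point $p$, and that $\Fix(z^\circ)\neq\emptyset$. This set is $z_1$-invariant, so it has a least point $a\geqslant p$. Put $b=z_1(a)$. Either $a=b=p$, or $(b,a)$ is the orbital of $z^\circ$ containing $p$. Every conjugator sends $b,p,a$ to their counterparts for $y$.

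\begin{lem}\label{lem:reflect}
Conjugators for $z$ are obtained precisely as follows. Choose a conjugator for $z$ on $[b,a]$ and a conjugator for $z^\circ$ to the right of $a$. Put $g=y_1^{-1}gz_1$ to the left of $b$, and impose the gluing rule at $a$ and $b$.
\end{lem}

\begin{proof}
Every conjugator has this form. Conversely, $gz_1=y_1g$ holds to the left of $b$ by definition, and to the right of $a$ because $gz_1^2=y_1^2g$ there. For $i>1$, the equation $gz_i=y_ig$ to the left of $b$ is equivalent to the equation for $z_1z_iz_1^{-1}$ to the right of $a$.
\end{proof}

\section{The conjugacy problem for partial maps}\label{sec:compact}

\subsection{Systems}

\begin{defin}
A \emph{system} consists of:
\begin{itemize}
\item two finite disjoint unions $X=\bigsqcup X_j$ and $X'=\bigsqcup X_j'$ of compact intervals with rational endpoints;
\item finitely many pairs of dyadic maps $z_e\colon A_e\to B_e$ and $y_e\colon A'_e\to B'_e$, of either orientation, between subintervals of $X$ and of $X'$;
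\item finitely many pairs of rational points in $X\times X'$.
\end{itemize}
A \emph{solution} is a map $g$ which is an increasing dyadic map $X_j\to X_j'$ for each $j$, respects the given pairs of points, and satisfies $g(A_e)=A'_e$ and $gz_e=y_eg$ on $A_e$. The \emph{marked points} are the given points of $X$ and the endpoints of all $X_j,A_e,B_e$. The \emph{exponent vector} of $g$ lists its one-sided exponents at the marked points.
\end{defin}

\begin{thm}\label{thm:systems}
The exponent vectors of the solutions of a system form a computable Presburger set.
\end{thm}

\begin{rem}\label{rem:prescribe}
We may also prescribe the restriction $\gamma$ of a solution to an interval $K$ with dyadic endpoints. To do so, choose a dyadic homeomorphism $u$ of $K$ without interior fixed points, add the pair $(u,\gamma u\gamma^{-1})$, and prescribe the exponent at the left endpoint. This suffices by Lemma~\ref{lem:unique}.
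\end{rem}

Words in the $z_e^{\pm1}$ now define partial maps. Let $\Omega$ be the set of images of marked points under words. The value of a solution at any point of $\Omega$ is known. The domain of a word, if nonempty, is a point or an interval with endpoints in $\Omega$.

\subsection{Pinned intervals and free intervals}

Choose an odd $q$ such that all marked points lie in $\frac1q\Z[\frac12]$. Then so does $\Omega$. A \emph{cell of level $n$} is a subinterval of $X$ of the form
\[
\left[\frac{j}{q2^n},\frac{j+1}{q2^n}\right],\qquad j,n\in\Z.
\]
A cell is \emph{contracted} if its interior meets $\Omega$ and some word maps it by an increasing affine map onto a strictly smaller cell inside it. An interval with rational endpoints is \emph{pinned} if some word maps it into a contracted cell.

\begin{lem}\label{lem:pinned}
Given a pinned interval and words witnessing this property, we can compute the only possible restriction of a solution to it.
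\end{lem}

\begin{proof}
It suffices to treat a cell $C$ contracted by a word $u$. Identify $C$ affinely with $[0,1]$. Dyadic points and points of $\Omega$ then have dyadic coordinates. The map $u_z$ becomes $t\mapsto(t+j)/2^m$, with fixed point $p=j/(2^m-1)$. So $p$ is an endpoint of $C$, or it is neither dyadic nor in $\Omega$. In both cases a solution $g$ agrees with a single affine map $\hat g$ on a neighborhood of $p$ in $C$.

Take $x\in\Omega$ in the interior of $C$, so that $x\neq p$. The known points $g(u_z^nx)=u_y^n(gx)$ converge monotonically to $g(p)$. Hence $g(p)$ is the first fixed point of $u_y$ on the appropriate side of $g(x)$. Let $V$ be the affine piece of $u_y$ which contains these points for large $n$. By Lemma~\ref{lem:linear}, $\hat g(u_z^nx)=u_y^n(gx)$ as soon as the right side lies in $V$, and this determines $\hat g$. By the same lemma, $g=u_y^{-n}\hat gu_z^n$ on $C$ as soon as $\hat gu_z^n(C)\subseteq V$.
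\end{proof}

The proof of the next lemma begins with the pumping argument for pushdown automata. Such automata were applied to Thompson's groups in \cite{LS}.

\begin{lem}\label{lem:subdivide}
We can compute a finite subdivision of $X$ at rational points, including all marked points, into pinned intervals and other intervals called \emph{free}, such that:
\begin{enumerate}
\item each $z_e^{\pm1}$ maps every free interval in its domain onto a free interval;
\item each endpoint of a free interval lies in $\Omega$ or in a pinned interval.
\end{enumerate}
\end{lem}

\begin{proof}
Such a subdivision can be verified once the relevant words are exhibited. So we only have to prove that one exists, and can then search for it.

Choose $d$ so large that the marked points and the breakpoints of all $z_e^{\pm1}$ lie in $\frac1{q2^d}\Z$, and that each $z_e^{\pm1}$ maps every cell of level at least $d$ in its domain affinely onto a cell. Let $\nu$ be twice the number of cells of level less than $d$.

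Let $C$ be a cell of level at least $d$ with a point $x\in\Omega$ in its interior. Apply to $C$, letter by letter, a word taking $x$ to a marked point. As long as the current cell has level at least $d$, the next letter is defined and affine on all of it. No such cell has a marked point in its interior. Hence some word maps $C$ affinely onto a cell of level less than $d$.

Let $Y$ be the union of the cells of level $d+\nu$ whose interiors meet $\Omega$. Each of them lies in $\nu+1$ nested cells of levels $d,\dots,d+\nu$. Two of these are mapped onto the same cell of level less than $d$ with the same orientation, so the larger of the two is contracted. Thus $Y$ is a union of pinned cells.

Call the components of $X\setminus\overline\Omega$ \emph{gaps}. A word whose domain meets a gap is defined on the whole gap and maps it onto a gap. Call a gap \emph{large} if it contains the interior of a cell of level $d+\nu$. There are finitely many large gaps, and all other gaps lie in $Y$. If a large gap has infinitely many images, one of them lies in $Y$, so the cells in the closure of that gap are finite unions of pinned intervals. We declare free the closures of all images of the remaining large gaps. The rest of $X$ is then covered by finitely many pinned intervals.

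Let $\xi$ be an endpoint of a free interval $I$. We claim that $\xi$ is rational. If it is not an endpoint of a cell of level $d+\nu$, then it is interior to a cell of $Y$, and so to a cell contracted by some word $u$. All powers of $u_z$ are defined on $I$, which has finitely many images. So $\xi$ is the fixed point of the contraction, proving the claim. Condition (1) is clear. If $\xi\notin\Omega$, then $\Omega$ accumulates at $\xi$ from outside $I$, so the adjacent interval is not free. This gives (2).
\end{proof}

\subsection{Solving a system}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
We first treat tuples of homeomorphisms of a single compact interval $I$, and then the general case.

\smallskip
\noindent\emph{Step 1: the interior of $I$ is an orbital of $z^\circ$, and an interior pair is given.} Apply Lemma~\ref{lem:subdivide}. The endpoints of the free intervals form a finite invariant set, so they are fixed by $z^\circ$. A free interval would therefore equal $I$, which has a marked point inside. Hence all intervals are pinned. By Lemma~\ref{lem:pinned} there is just one candidate, and we test it.

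\smallskip
\noindent\emph{Step 2: the tuples are increasing, and only the endpoints are marked.} The set $\partial\Fix(z)$ cuts $I$ into orbitals and intervals of fixed points. These must be mapped in order onto their counterparts for $y$.

On an orbital, Lemma~\ref{lem:anchor} and Step~1 give a finite set $S$ such that the conjugators are the maps $gh_z^n$ with $g\in S$ and $n\in\Z$. Their exponents at the endpoints are affine functions of $n$.

Between intervals of fixed points $[p,r]$ and $[p',r']$, any increasing dyadic map is allowed. The exponent $n$ can occur at $p$ if and only if $p'-2^np$ is dyadic, which is a periodic condition on $n$. The same holds at $r$, and the two choices are independent.

Imposing the gluing rule at the cut points, we obtain a Presburger set.

\smallskip
\noindent\emph{Step 3: $z_1$ is decreasing.} Use Lemma~\ref{lem:reflect}. Apply Step~1 on $[b,a]$, with the pair of fixed points of $z_1$ and $y_1$, and Step~2 to the right of $a$. The exponents on the left part are affine functions of those on the right part.

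\smallskip
\noindent\emph{Step 4: an arbitrary system.} Apply Lemma~\ref{lem:subdivide}, and compute the candidate on the pinned intervals. By (1), the equations split into equations on pinned intervals, which we check, and equations on free intervals. By (2), the image of each free interval is known.

Form the finite graph whose vertices are the free intervals and whose edges are the restrictions of the $z_e$. Choose a spanning tree in each component. The restriction of $g$ to the root determines its restrictions to the other vertices, and their exponents at the endpoints are affine functions of those on the root. Each remaining edge becomes an equation $gz=yg$ on the root. Steps~2 and~3 compute the possible exponents on each root. It remains to impose the gluing rule at the points of the subdivision.
\end{proof}

\section{The simultaneous twisted conjugacy problem for $F$}\label{sec:line}

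We now solve prepared problems. A conjugator on a half-line is subject to the end condition at its infinite end. In Propositions~\ref{prop:pointed} and~\ref{prop:half} we also allow $E_\pm$ to be a single integer translation at a periodic end.

\subsection{Unbounded orbitals}

\begin{prop}\label{prop:pointed}
Let $O$ be an unbounded orbital of $z^\circ$, let $O'$ be an orbital of $y^\circ$, and let $(x,x')\in O\times O'$. Assume that $z$ is increasing or that $O=\R$. The conjugators $\overline O\to\overline{O'}$ which respect $(x,x')$ and satisfy the end conditions correspond, by restriction, to the solutions of a computable system with some exponents prescribed.
\end{prop}

\begin{proof}
We treat $O=\R$. For a half-line, the finite endpoint takes the place of $t_--M$ and $t_--N$ below.

Find words $u,v$ in the increasing tuples with $u_z(x)>R$ and $v_y(x')>R$, and let $t_+$ be the larger of $u_z(x)$ and $v_z(x)$. Then $g(t_+)$ is known, and $g=g^+$ on $[t_+,\infty)$ by Lemma~\ref{lem:box}. Define $t_-$ symmetrically.

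For any map $g$ which is periodic beyond $t_\pm$ and has these values at $t_\pm$, both $gz_i$ and $y_ig$ are periodically affine, with a known period, beyond known points. So we can compute an integer $N$ such that they are equal as soon as they agree on $K=[t_--N,t_++N]$. Choose an integer $M\geqslant N+2$ such that $X=[t_--M,t_++M]$ contains every $z_i(K)$. The images of $K$ and $X$ are known.

The system on $X$ consists of the pair $(x,x')$, the equations $gz_i=y_ig$ on $K$, and the equation $g\lambda=\lambda g$ on $[t_--M,t_--1]$ and on $[t_+,t_++M-1]$. If $E_+\neq\TT$, then $g^+$ must be translation by $g(t_+)-t_+$. We check that it lies in $E_+$, and prescribe it on a unit interval as in Remark~\ref{rem:prescribe}. We do the same at $-\infty$.
\end{proof}

\subsection{Tuples with fixed points}

In this subsection the tuples are increasing.

\begin{prop}\label{prop:half}
Let $a\in\Fix(z)$ and $a'\in\Fix(y)$ be rational. The exponents at $a$ of the conjugators $[a,\infty)\to[a',\infty)$ with $g^+\in E_+$ form a computable Presburger set.
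\end{prop}

\begin{proof}
Suppose first that $\partial\Fix(z)$ is bounded above. Using Theorem~\ref{thm:systems} on a compact piece and the gluing rule, we may assume that $(a,\infty)$ consists of fixed points or is an orbital. In the former case we argue as in Step~2 above, since any germ can be realized at $+\infty$.

In the case of an orbital, if $E_+$ is a single map, then Lemma~\ref{lem:box} supplies a pair and Proposition~\ref{prop:pointed} applies. Otherwise the end is periodic, and we use Lemma~\ref{lem:anchor}. By Lemma~\ref{lem:unique}, each of its pairs is respected by at most one conjugator with germ in $\TT$, and Proposition~\ref{prop:pointed} decides whether there is one. So we find a finite set $S$ such that the conjugators with germ in $\TT$ are the maps $gh_z^n$ with $g\in S$. If $E_+=\langle\lambda\rangle$, Lemma~\ref{lem:power} selects the admissible $n$.

Now let $\partial\Fix(z)\cap(a,\infty)=\{a_1<a_2<\cdots\}$ be infinite, so that the end is periodic. A conjugator sends each $a_i$ to its counterpart $a_i'$. Choose $j$ with $a_j,a_j'>R$, taking $a_j$ dyadic if some $a_i>R$ is dyadic.

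We may assume that $g=g^+$ on $[a_j,\infty)$. If $a_j$ is not dyadic, this is forced by Lemma~\ref{lem:box}. If it is dyadic, note that $g^+$ maps $\partial\Fix(z^+)$ onto $\partial\Fix(y^+)$ and sends $a_i$ to $a_i'$ for large $i$. Hence $g^+(a_j)=a_j'$, and we can replace $g$ by $g^+$ on $[a_j,\infty)$.

If $E_+=\TT$, the map on $[a_j,\infty)$ is the periodic extension of a conjugator $[a_j,a_j+1]\to[a'_j,a'_j+1]$. Otherwise it is translation by $a_j'-a_j$, which we test. Theorem~\ref{thm:systems} and the gluing rule finish the proof.
\end{proof}

\begin{prop}\label{prop:fixed}
Prepared problems with $z$ increasing and $\Fix(z)\neq\emptyset$ are decidable.
\end{prop}

\begin{proof}
The case $\Fix(z)=\R$ is trivial. Once the image of one point of $\partial\Fix(z)$ is chosen, Proposition~\ref{prop:half} applies on both sides of it. This settles the case where $\partial\Fix(z)$ has a least or a greatest point.

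Otherwise both ends are periodic. Write $\partial\Fix(z)=\{a_j\}_{j\in\Z}$ and $\partial\Fix(y)=\{a'_j\}_{j\in\Z}$ in increasing order, with $a_0<-R$ and $a_0'>R$. A conjugator satisfies $g(a_j)=a'_{j+s}$ for some \emph{shift} $s$, and each value of $s$ can be tested. We show how to reduce large positive shifts. Large negative shifts are reduced by exchanging $y$ and $z$ and reindexing.

Choose positive integers $P,\alpha,\beta$ with $a_{j-P}=a_j-\alpha$ for $j\leqslant0$ and $a'_{j+P}=a'_j+\beta$ for $j\geqslant0$. For $P-s\leqslant j\leqslant0$ put
\begin{equation}\label{eq:cut}
g_*(t)=\begin{cases}g(t-\alpha)&t\leqslant a_j,\\ g(t)-\beta&t\geqslant a_j.\end{cases}
\end{equation}
This homeomorphism conjugates $z$ to $y$ and has shift $s-P$. Its germs differ from those of $g$ by integer translations. It is a dyadic map, except that the gluing rule may fail at $a_j$.

\smallskip
\noindent\emph{Case 1: some $a_j$ is dyadic.} Let $s\geqslant2P$. Using the periodicity of $z$ if $j\leqslant0$, and that of $y$ if $j>0$, we find a dyadic $a_j$ with $-P<j\leqslant0$. Then $g_*$ is a solution. So only finitely many shifts need to be tested.

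\smallskip
\noindent\emph{Case 2: no $a_j$ is dyadic.} Then $\Fix(z)=\{a_j\}$. Let $\mathcal S$ be the set of conjugators in $\EP$ with $g^-\in E_-$. Choose $h\in\langle z\rangle$ whose exponent $d>0$ at $a_0$ generates the group of exponents there. We claim that if $g\in\mathcal S$ has shift $s\geqslant\max(2,d)P$, then some element of $\mathcal S$ has shift between $s-dP$ and $s-P$. Put $K=[a_{-P},a_0]$.

Suppose that some element of $\langle z\rangle$ is the identity near $a_0$ but not on $K$. Its fixed set has a dyadic boundary point inside $K$. That point lies in an orbital, and it is fixed by every increasing homeomorphism of $K$ commuting with $z$. By Lemma~\ref{lem:unique}, the two conjugators $g$ and $\lambda^\beta g\lambda^{-\alpha}$ from $K$ to $g(K)$ coincide. So \eqref{eq:cut} with $j=0$ defines an element of $\mathcal S$.

Otherwise $h$ generates the restriction of $\langle z\rangle$ to $K$. This restriction is faithful. Indeed, if $u_z$ is trivial on $K$, then by periodicity $u_z$ is trivial on $(-\infty,a_0]$ and $u_y$ is trivial on $[a_0',\infty)$, so $u_z$ is trivial everywhere. Thus $\langle z\rangle=\langle h\rangle$. At two of the points $a_0,a_{-P},\dots,a_{-dP}$, say $a_{j-mP}$ and $a_j$, the exponents of $g$ are congruent modulo $d$. Apply \eqref{eq:cut} with $mP,m\alpha,m\beta$ in place of $P,\alpha,\beta$, and precompose the right part with the power of $h$ which makes the exponents at $a_j$ agree. This proves the claim.

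If $E_\pm=\TT$, then $\mathcal S$ is the set of solutions and we are done. Let $E_\pm=\langle\lambda\rangle$. An element of $\mathcal S$ is determined by its shift, because the shift determines $g^-$ and Lemma~\ref{lem:unique} applies. Using Proposition~\ref{prop:half}, we can list the elements of $\mathcal S$ with shifts in any finite range. The claim gives a computable range which contains either the shifts of all elements of $\mathcal S$, or the shifts of at least two.

If we find at most one element, we test whether it lies in $F$. Otherwise take $g_1,g_2\in\mathcal S$ whose shifts differ by $e>0$, and put $c=g_1^{-1}g_2$. Then $\mathcal S$ consists of the maps $gc^n$, where $n\in\Z$ and $g\in\mathcal S$ has shift in $[0,e)$. Lemma~\ref{lem:power} decides whether some $g^+(c^+)^n$ lies in $\langle\lambda\rangle$.
\end{proof}

\subsection{Tuples without fixed points}

It remains to produce a pair to which Proposition~\ref{prop:pointed} can be applied. As with the Mather invariants of \cite{Ma,BMV}, we transport the translations at the two ends along the orbits of one element.

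\begin{prop}\label{prop:nofixed}
Let $z,y$ be tuples in $\EP$ with $\Fix(z)=\emptyset$, and let $\Gamma$ be $F$ or $\EP$. We can compute finitely many pairs such that, if there is a conjugator in $\Gamma$, then some conjugator in $\Gamma$ respects one of them.
\end{prop}

\begin{proof}
We first find a word $w$ such that neither germ of $w_z$ has a fixed point. The tuples of germs $z^\pm$ have no common fixed points, so their orbits are unbounded. Hence there are words $u,v$ such that $u_z^+$ and $v_z^-$ move $0$ by at least $1$, and so have no fixed points. If neither $u$ nor $v$ will do, then $u_z^-$ and $v_z^+$ have fixed points, and $w=u^nv^n$ works for large $n$.

If $w_z$ has a fixed point, it has a greatest one, and this gives a pair. So assume that $w_z(t)>t$ and $w_y(t)>t$ for all $t$. Define
\[
\sigma_z=\lim_{n\to\infty}w_z^n\lambda w_z^{-n},\qquad \rho_z=\lim_{n\to\infty}w_z^{-n}\lambda w_z^n,
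\]
and similarly $\sigma_y,\rho_y$. On each compact interval the limits are attained at a computable stage. The maps $\sigma_z,\rho_z$ are dyadic, commute with $w_z$ and have no fixed points. They agree with $\lambda$ near $-\infty$ and near $+\infty$, respectively. A conjugator from $w_z$ to $w_y$ lies in $\EP$ if and only if it conjugates $\sigma_z$ to $\sigma_y$ and $\rho_z$ to $\rho_y$.

Applying the theorem of Ghys and Sergiescu to $w_z^\pm$, choose positive integers $r,l,l'$ such that $a=\sigma_z^{-l}w_z^r$ and $b=\rho_z^{-l'}w_z^r$ have fixed points. Both commute with $w_z$, so we can decide whether they are trivial.

\smallskip
\noindent\emph{Case 1: $a=b=\mathrm{id}$.} Then $w_z^r\in F$, so the commutators $[w_z^r,z_i]$ have compact support. If one of them is nontrivial, the infimum of its support gives a pair. Otherwise $w_z^r$ is central in $H=\langle z,\sigma_z,\rho_z\rangle$, and we may multiply a conjugator by its powers. If $\Gamma=F$, we can thus arrange that $g^-=\lambda^m$ with $0\leqslant m<l$, and Lemma~\ref{lem:box} gives the pairs.

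Let $\Gamma=\EP$. Suppose that some nontrivial $u_z\in H$ has a fixed point, and take $x\in\partial\Fix(u_z)$. We can arrange that $g(x)$ lies in the finite set $\partial\Fix(u_y)\cap[0,w_y^r(0)]$.

Otherwise $H$ acts freely, so it is abelian by H\"older's theorem (see \cite{Gh}). For each $i$, some $\sigma_z^{-e}z_i^d$ with $d\geqslant1$ has a fixed point and is therefore trivial. So $H$ is torsion-free of rank one, and hence cyclic. Its centralizer in the group of increasing dyadic homeomorphisms of $\R$ is then transitive on dyadic points, and it lies in $\EP$. So the pair $(0,0)$ suffices.

Equality in $H$ can be tested on $[0,w_z^r(0)]$. We find out which alternative holds by searching at the same time for $u$ and for a single generator of $H$.

\smallskip
\noindent\emph{Case 2: one of $a,b$ is nontrivial.} Let $x$ be a boundary point of its fixed set. Every conjugator in $\Gamma$ has $g(x)=w_y^{rn}(x')$, where $n\in\Z$ and $x'$ belongs to a computable finite set. Fix $x'$, and consider the larger sets
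\[
\mathcal S_n=\{g\in\Gamma\mid gw_z=w_yg,\ \ g^-z_i^-=y_i^-g^-\text{ for all }i,\ \ g(x)=w_y^{rn}(x')\}.
\]

\smallskip
\noindent\emph{Claim.} The set $\{n\mid\mathcal S_n\neq\emptyset\}$ is a computable Presburger set.

\smallskip
Write $g=g_0w_z^{rn}$. Then $g_0$ is a conjugator in $\EP$ from $w_z$ to $w_y$ which respects $(x,x')$. Such maps are described by the system of Proposition~\ref{prop:pointed}, in which $M$ may be taken as large as we like. Put $A=\lambda^{-l}(w_z^-)^r$ and $A'=\lambda^{-l}(w_y^-)^r$. Then $g_0^-A=A'g_0^-$, and
\[
g^-=\gamma\lambda^{ln},\qquad\text{where }\gamma=g_0^-A^n.
\]
The conditions on $g^-$ say that $\gamma z_i^-=y_i^-\gamma$ for all $i$, and that $\gamma\in\langle\lambda\rangle$ if $\Gamma=F$.

Since $g_0(t_-)$ is known, so are the images under $g_0^-$ of the points of $\partial\Fix(A)$. Let $x_0$ be one of these points, or $x_0=t_-$ if $A$ is trivial. Choose compact intervals $K_0\subseteq K\subseteq(-\infty,t_-]$ with endpoints in $x_0+\Z$, such that $K_0$ has length $2$ and $K$ contains every $z_i^-(K_0)$. Their images under $\gamma$ are known.

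Add to the system a new component, a copy of $K$, carrying the unknown $\gamma$. Mark the points of $\partial\Fix(A)$ in $K$ and in the copy, and require the following.
\begin{enumerate}
\item $\gamma A=A'\gamma$ on the copy.
\item $\gamma=g_0$ on each interval of fixed points of $A$. This is the equation given by the identity maps from that interval and from its image to their copies.
\item At the left endpoint of each orbital of $A$, the exponent of $\gamma$ equals that of $g_0$ plus $n$ times that of $A$.
\end{enumerate}
By Lemma~\ref{lem:unique}, these conditions say exactly that $\gamma=g_0A^n$ on $K$. The conditions on $g^-$ concern elements of $\TT$, so they can be imposed on $K_0$, using Remark~\ref{rem:prescribe} if $\Gamma=F$. If $\Gamma=F$, we express $g^+\in\langle\lambda\rangle$ by a second new component in the same way. The enlarged system does not depend on $n$, which occurs only in linear conditions on exponents. The claim follows from Theorem~\ref{thm:systems}.

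\smallskip
If at most one $\mathcal S_n$ is nonempty, we have at most one pair for this $x'$. Otherwise find $g_1\in\mathcal S_m$ and $g_2\in\mathcal S_{m+e}$ with $e>0$, and put $c=g_1^{-1}g_2$ and $c'=g_2g_1^{-1}$. These elements of $\Gamma$ commute with $w_z$ and $w_y$ respectively, and
\[
c(x)=w_z^{re}(x),\qquad c'(x')=w_y^{re}(x').
\]
If $c$ commutes with $z$, or $c'$ commutes with $y$, we can multiply a conjugator by a power of that element to obtain $0\leqslant n<e$. This gives finitely many pairs.

Suppose that neither holds. Each commutator $[c,z_i]$ is trivial near $-\infty$, and $c$ commutes with $\sigma_z$. If $\sigma_z$ commuted with every $z_i$, it would commute with these commutators, and they would all be trivial. So the union of the supports of the $[\sigma_z,z_i]$ is nonempty. It has a computable lower bound, so we find its infimum by computing on longer and longer intervals. The same applies to $y$, and every conjugator in $\Gamma$ respects the pair formed by the two infima.
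\end{proof}

\subsection{Solution of the STCP}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Lemma~\ref{lem:prepare}, it suffices to solve a prepared problem.
\begin{enumerate}
\item If $\Fix(z^\circ)\neq\emptyset$ and $z$ is increasing, apply Proposition~\ref{prop:fixed}.
\item If $\Fix(z^\circ)\neq\emptyset$ and $z_1$ is decreasing, apply Lemma~\ref{lem:reflect}, with Theorem~\ref{thm:systems} on $[b,a]$ and Proposition~\ref{prop:half} on $[a,\infty)$. The end condition at $-\infty$ follows from the one at $+\infty$, because $E_-=(y_1^-)^{-1}E_+z_1^-$.
\item If $\Fix(z^\circ)=\emptyset$, then by Proposition~\ref{prop:pointed} and Theorem~\ref{thm:systems} we only need a finite list of pairs. A decreasing entry supplies one through its fixed point. An expanding end supplies one by Lemma~\ref{lem:box}. In the remaining case Proposition~\ref{prop:nofixed} applies.\qedhere
\end{enumerate}
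\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F[p,p]\cong F$, Theorem~\ref{thm:spatial} lets us regard $F$ as a finite index subgroup of $G$. Search for a $p$ such that all the maps $\varphi_i$ and $g\mapsto y_i^{-1}\psi_i(g)y_i$ send $F[p,p]=\theta F\theta^{-1}$ into $F$. Then
\[
\alpha_i(f)=y_i^{-1}\psi_i(\theta f\theta^{-1})y_i,\qquad\beta_i(f)=\varphi_i(\theta f\theta^{-1})
\]
are isomorphisms from $F$ onto finite index subgroups of $F$. By Theorem~\ref{thm:spatial} we can find $\mu_i,\nu_i\in\Com(F)$ with $\alpha_i(f)=\mu_i^{-1}f\mu_i$ and $\beta_i(f)=\nu_i^{-1}f\nu_i$.

Write the unknown as $g=(\theta f\theta^{-1})t$, where $f\in F$ and $t$ runs over a finite transversal of $F[p,p]$ in $G$. The $i$th equation becomes
\[
\alpha_i(f)u_i=\beta_i(f),\qquad\text{where }u_i=y_i^{-1}\psi_i(t)z_i\varphi_i(t)^{-1}.
\]
It has no solution unless $u_i\in F$, and in that case it is equivalent to
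\[
f\,(\mu_iu_i\nu_i^{-1})=(\mu_i\nu_i^{-1})\,f.
\]
For each $t$, these $k$ equations form an instance of Theorem~\ref{thm:line}(a).
\end{proof}

\section{Conjugacy in $\Aut(F)$ and twisted conjugacy in $T$}\label{sec:aut}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Use Theorem~\ref{thm:spatial} to turn the automorphisms into tuples $z,y$ in $\WEP$. For $\Aut_+(F)$, apply Theorem~\ref{thm:line}(b). For $\Aut(F)$, note that $\WEP=\EP\cup\mathcal R\cdot\EP$, where $\mathcal R(t)=-t$, and apply it to both $(z,y)$ and $(z,\mathcal Ry\mathcal R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
By \cite{Br}, every automorphism of $T$ is conjugation by an element of $\langle T,\mathcal R\rangle$. So we must decide whether two tuples $z,y$ in this group are conjugate by an element of $T$. As before, we may assume that only the first entry can reverse orientation.

Fix lifts $\tilde z_i\in\WEP$. A lift $\tilde g\in\TT$ of a conjugator carries them to lifts $\tilde y_i$ of the $y_i$. For an increasing entry, $\tilde y_i$ has the translation number of $\tilde z_i$. Hence $|\tilde y_i(0)-\tilde z_i(0)|\leqslant2$, which leaves finitely many lifts. For a decreasing entry, replacing $\tilde g$ by $\lambda\tilde g$ multiplies $\tilde y_1$ by $\lambda^2$, so two lifts suffice. For each choice of lifts, append $\lambda$ to both tuples and apply Theorem~\ref{thm:line}(b).
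\end{proof}

\section{Generalizations and some questions}\label{sec:questions}

Theorem~\ref{thm:line} allows the conjugator to range over $F$ or over $\EP$. It cannot be extended to all finitely generated groups between these two, since the orbit undecidable subgroups constructed in \cite{BMV} give counterexamples for a single pair of elements of $F$.

Our proof depends on the twists being induced by piecewise-linear homeomorphisms of the line. It does not cover arbitrary self-embeddings of $F$, whose images can have exceptional minimal sets, or the exotic automorphisms of the generalized Thompson groups found in \cite{BG}. In particular, we do not settle the following question.

\begin{quest}
Is the twisted conjugacy problem for $F$ solvable for every endomorphism, with no hypothesis on the index of the image?
\end{quest}

At an end with ratio different from $1$, we used that the germ of a conjugator in $F$ has only finitely many possibilities. For a conjugator in $\Com(F)$, the period of that germ is a further unknown.

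\begin{quest}
Is the conjugacy problem solvable in $\Com(F)$?
\end{quest}

Finally, our algorithms contain unbounded searches, and we claim no estimate of their complexity.

\begin{thebibliography}{99}

\bibitem{BM} J. Belk and F. Matucci, \emph{Conjugacy and dynamics in Thompson's groups}, Geom. Dedicata 169 (2014), 239--261.

\bibitem{BoMV} O. Bogopolski, A. Martino and E. Ventura, \emph{Orbit decidability and the conjugacy problem for some extensions of groups}, Trans. Amer. Math. Soc. 362 (2010), 2003--2036.

\bibitem{BH} M. R. Bridson and J. Howie, \emph{Conjugacy of finite subsets in hyperbolic groups}, Internat. J. Algebra Comput. 15 (2005), 725--756.

\bibitem{Br} M. G. Brin, \emph{The chameleon groups of Richard J. Thompson: automorphisms and dynamics}, Publ. Math. IH\'ES 84 (1996), 5--33.

\bibitem{BG} M. G. Brin and F. Guzm\'an, \emph{Automorphisms of generalized Thompson groups}, J. Algebra 203 (1998), 285--348.

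\bibitem{BCR} J. Burillo, S. Cleary and C. E. R\"over, \emph{Commensurations and subgroups of finite index of Thompson's group $F$}, Geom. Topol. 12 (2008), 1701--1709.

\bibitem{BMV} J. Burillo, F. Matucci and E. Ventura, \emph{The conjugacy problem in extensions of Thompson's group $F$}, Israel J. Math. 216 (2016), 15--59; arXiv:1307.6750.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{CM} D. J. Collins and C. F. Miller III, \emph{The conjugacy problem and subgroups of finite index}, Proc. London Math. Soc. 34 (1977), 535--556.

\bibitem{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem{GhS} \'E. Ghys and V. Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. 62 (1987), 185--239.

\bibitem{GS} V. Guba and M. Sapir, \emph{Diagram groups}, Mem. Amer. Math. Soc. 130 (1997), no.~620.

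\bibitem{KM} M. Kassabov and F. Matucci, \emph{The simultaneous conjugacy problem in groups of piecewise linear functions}, Groups Geom. Dyn. 6 (2012), 279--315.

\bibitem{LS} J. Lehnert and P. Schweitzer, \emph{The co-word problem for the Higman--Thompson group is context-free}, Bull. London Math. Soc. 39 (2007), 235--241.

\bibitem{Ma} F. Matucci, \emph{Mather invariants in groups of piecewise-linear homeomorphisms}, arXiv:0811.2370.

\end{thebibliography}

\end{document}
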